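# Irregular del Pezzo surfaces over every imperfect field of characteristic two: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schröer proved that over every imperfect field of characteristic two there are regular weak del Pezzo surfaces, and normal del Pezzo surfaces with only factorial $A_1$-singularities, with $H^1(\mathcal O)\neq0$. We give a short proof, using the kernel of an explicit derivation on a quadric or a plane. The quadric gives a stronger result: a *regular del Pezzo* surface with $H^1(\mathcal O)\ne0$ over every such field.

## 1. Introduction

A *del Pezzo surface* over a field $k$ is a normal projective surface $S$ with $H^0(\mathcal O_S)=k$ whose dualizing sheaf $\omega_S$ is invertible and has ample inverse. For a *weak* del Pezzo surface, $\omega_S^{-1}$ need only be nef and big.

**Schröer's theorem** [S]. *Over every imperfect field of characteristic two there are regular weak del Pezzo surfaces, and normal del Pezzo surfaces with only factorial rational double points of type $A_1$ as formal singularities, both with $H^1(\mathcal O)\neq0$.*

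Let $k$ be any such field. Choose a nonsquare $\lambda\in k$ and put $K=k(t)$ with $t^2=\lambda$. Let $\partial_t$ be the $k$-derivation of $K$ with $\partial_t t=1$. We use two graded rings $R$, each with a $k$-derivation $D$ that raises degrees by $d$:

$$
\begin{array}{llll}
\text{(A)} & R=K[x,y,z,w]/(xy+z^2+tw^2), & D=x\,\partial_t+w^2\partial_y+y^2\partial_z, & d=1;\\[3pt]
\text{(B)} & R=K[x,y,z], & D=y^2\partial_t+z^3\partial_x+x^2z\,\partial_y, & d=2.
\end{array}
$$

In (A), $D$ is well defined because $D(xy)=xw^2=D(tw^2)$. In both cases put
$$S=\operatorname{Proj}(\ker D).$$

**Theorem A.** *In case (A), $S$ is a regular del Pezzo surface over $k$ with $H^1(\mathcal O_S)\ne0$.*

**Theorem B.** *In case (B), $S$ is a normal del Pezzo surface over $k$ with $H^1(\mathcal O_S)\neq0$. It has exactly one singular point. The complete local ring there is*
$$k[[a,b,c]]/(c^2+\lambda a^2+b^3),$$
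*a factorial rational double point of type $A_1$. Blowing up this point gives a regular weak del Pezzo surface, not del Pezzo, with $H^1(\mathcal O)\neq0$.*

Either theorem implies Schröer's theorem as stated, and neither depends on the other. Theorem A has the shorter proof. Theorem B shows that, as in [S], the $A_1$-point actually occurs. In both cases $h^1(\mathcal O_S)=1$ (§5).

### Previous work

The only earlier proof I know that covers every imperfect field is Schröer's. It starts from a nonnormal surface of Reid [R], obtained by gluing the plane along a double line. Schröer shows by explicit generators and relations that this surface is a local complete intersection. He then determines its Picard scheme, dualizing sheaf and tangent sheaf, finds an $\alpha_2$-action, twists by a torsor, and checks regularity chart by chart.

Maddock [M1] constructed regular del Pezzo surfaces with $h^1=1$ over function fields of transcendence degree three and four. They are quotients of a geometrically nonreduced quadric by foliations. He asked whether transcendence degree one is possible [M2, Question 9.1]. Tanaka [T, Theorem 1.2] obtained arbitrarily large $h^1$ when $p\in\{2,3\}$ and $[k:k^p]=\infty$. These constructions use several $p$-independent constants, so they do not apply to a field such as $\mathbb F_2(\lambda)$.

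The general method below is known. Quotients by derivations that move the constants appear in [M1] and [T]. The lemma in §2 is a version of standard facts on foliations [E], [M1, §2], and is proved here directly. Waldron and Witaszek [WW] compute the irregularity of their smooth Fano fourfold with the same exact sequence that we use.

### What is new

Example (A) is, to my knowledge, new. It needs only one nonsquare, its verification takes a few lines, and it answers Maddock's question affirmatively.

Derivation (B) comes from Schröer's vector field [S, §6], by adding $\partial_t$ and homogenizing. Here the proof is new. Working on the plane over $K$ removes the nonnormal surface, and with it the gluing, the Picard scheme, the tangent sheaf and the twisting.

Example (A) also contradicts a published statement, [FS, Theorem 14.1]; see §5. Theorem B is not involved in that conflict.

### Standard facts used

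**(F1)** If $A\to B$ is a flat local homomorphism of noetherian local rings and $B$ is regular, then $A$ is regular [Mat, Theorem 23.7].

**(F2)** Let $\pi:X\to S$ be a finite surjective morphism of projective surfaces over $k$. Then $\pi_*\omega_X\cong\mathcal Hom(\pi_*\mathcal O_X,\omega_S)$ as $\pi_*\mathcal O_X$-modules. A line bundle on $S$ is ample if its pullback is [H, Exercises III.7.2 and III.5.7].

In §4 we also use the Auslander–Buchsbaum formula and the theorem on formal functions.

## 2. The quotient

We treat both cases together. Put $X=\operatorname{Proj}R$. This is an integral quadric or a plane over $K$, so
$$H^0(\mathcal O_X)=K,\qquad H^1(\mathcal O_X)=0,\qquad \omega_X\cong\mathcal O_X(-d-1).$$
The dualizing sheaf is the same over $k$ as over $K$.

The surface $X$ is regular. Indeed, the quadric is smooth over $K$ outside the subscheme $x=y=0$, which is $\operatorname{Spec}K[z]/(z^2+t)$. This is a reduced point, since all squares in $K$ lie in $k$ and $t\notin k$. Its maximal ideal in $X$ therefore has two generators.

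In characteristic two, $D^2$ is again a derivation. It kills $t$ and all the variables, so $D^2=0$.

The ring $\ker D$ contains $k$ and all squares. Hence it is a finitely generated $k$-algebra, and $\pi:X\to S$ is a finite homeomorphism. We identify the two topological spaces and omit $\pi_*$.

By the quotient rule, $D$ induces maps $\mathcal O_X(n)\to\mathcal O_X(n+d)$. Since $D(g/h^2)=(Dg)/h^2$, its kernel on $\mathcal O_X$ is $\mathcal O_S$. As $Dt\neq0$, this gives $H^0(\mathcal O_S)=k$. It also shows that $S$ is normal: a rational function on $S$ that is integral over $\mathcal O_S$ lies in $\mathcal O_X$ and is killed by $D$.

Let $L=D(\mathcal O_X)\subset\mathcal O_X(d)$ be the image sheaf. The exact sequence of $\mathcal O_S$-modules
$$0\longrightarrow\mathcal O_S\longrightarrow\mathcal O_X\xrightarrow{\ D\ }L\longrightarrow0$$
gives
$$H^1(\mathcal O_S)\cong H^0(L)/k\cdot Dt.\tag{1}$$

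Let $U$ be the open set of points at which $Df$ generates $\mathcal O_X(d)$ for some local function $f$.

**Lemma.** *On $U$, the surface $S$ is regular, $L$ is the kernel of $D$ on $\mathcal O_X(d)$, and $\pi^*\omega_S\cong\mathcal O_X(-1)$.*

*Proof.* Work locally, with a generator $e=Df$, and put $\delta=e^{-1}D$. Then $\delta f=1$, and $\delta^2=0$ because $De=0$. Every local function $g$ satisfies
$$g=\delta(fg)+f\,\delta(g),$$
and both $\delta(fg)$ and $\delta(g)$ lie in $\mathcal O_S$. Applying $\delta$ shows that $1,f$ are linearly independent over $\mathcal O_S$. Thus
$$\mathcal O_X=\mathcal O_S\oplus\mathcal O_Sf,$$
and $S$ is regular by (F1). Moreover $L=\mathcal O_Se$, which is the kernel of $D$ because $D(ge)=e\,Dg$. In particular, on $U$ the sheaf $L$ is invertible and $\pi^*L=\mathcal O_X(d)$.

The globally defined pairing $(g,h)\mapsto D(gh)$ has matrix $\left(\begin{smallmatrix}0&e\\ e&0\end{smallmatrix}\right)$ in the basis $1,f$. It therefore gives an $\mathcal O_X$-linear isomorphism $\mathcal O_X\cong\mathcal Hom_{\mathcal O_S}(\mathcal O_X,L)$ on $U$. By (F2), on $U$ we have
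$$\mathcal O_X(-d-1)\cong\mathcal Hom_{\mathcal O_S}(\mathcal O_X,\omega_S)\cong\pi^*(\omega_S\otimes L^{-1})\cong(\pi^*\omega_S)(-d).\qquad\blacksquare$$

## 3. Proof of Theorem A

We have
$$Dt=x,\qquad D(y/w)=w,\qquad D(z/y)=y+zw^2/y^2.$$
The first two formulas show that $U$ contains all points with $x\ne0$ or $w\neq0$. The only other point of the quadric is $(0:1:0:0)$, and it lies in $U$ by the third formula. So $U=X$.

By the Lemma and (F2), $S$ is regular and $\omega_S^{-1}$ is ample. Since $Dw=0$, the Lemma gives $w\in H^0(L)$. As $w\notin kx$, formula (1) gives $H^1(\mathcal O_S)\ne0$. $\blacksquare$

## 4. Proof of Theorem B

**Irregularity.** On the three standard charts of the plane,
$$z^2=D(yz/x^2)=D(tz^2/y^2)=D(x/z).$$
So $z^2\in H^0(L)$. Since $Dt=y^2$, formula (1) gives $H^1(\mathcal O_S)\neq0$. The formulas $Dt=y^2$ and $D(x/z)=z^2$ also show that $U$ contains every point other than $P=(1:0:0)$. Hence $S$ is regular outside $P$.

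**The local ring at $P$.** Put $\delta=x^{-2}D$, so that $\delta^2=0$. Set
$$u=z/x,\qquad v=y/x,\qquad a=\delta v=u+u^3v,\qquad b=\delta t=v^2.$$
Then $\widehat{\mathcal O}_{X,P}=K[[a,v]]$, and $\delta=b\,\partial_t+a\,\partial_v$ in these coordinates. Completion is exact on finite $\mathcal O_{S,P}$-modules, so $B:=\widehat{\mathcal O}_{S,P}$ is the kernel of $\delta$ on $K[[a,v]]$.

The ring $K[[a,v]]$ is free over $\Lambda=k[[a,b]]$ with basis $1,t,v,tv$. For $g_i\in\Lambda$,
$$\delta(g_0+g_1t+g_2v+g_3tv)=(g_1b+g_2a)+g_3(at+bv).$$
This vanishes exactly when $g_3=0$ and $(g_1,g_2)$ is a multiple of $(a,b)$. With $c=at+bv$ we obtain
$$B=\Lambda\oplus\Lambda c=k[[a,b,c]]/(c^2+\lambda a^2+b^3).$$

Thus $P$ is a hypersurface singularity, and $\omega_S$ is invertible. The isomorphism $\pi^*\omega_S\cong\mathcal O_X(-1)$ of the Lemma extends over $P$ because $X$ is normal. By (F2), $S$ is a del Pezzo surface.

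**Factoriality.** We show that every height-one prime $\mathfrak p$ of the domain $B$ is principal. Since $B$ has depth two and $B/\mathfrak p$ has depth one, $\mathfrak p$ has depth two. By Auslander–Buchsbaum it is free over $\Lambda$, necessarily of rank two.

Multiplication by $c$ on $\mathfrak p$ has characteristic polynomial $T^2+\lambda a^2+b^3$. Its matrix therefore has the form $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\alpha\end{smallmatrix}\right)$, with
$$\beta\gamma=\alpha^2+\lambda a^2+b^3.$$
If $\beta$ or $\gamma$ is a unit, then one of the two basis vectors generates $\mathfrak p$ over $B$.

Suppose neither is a unit. The right side contains the monomial $b^3$, because $\alpha^2$ has only even exponents. So one of $\beta(0,b)$ and $\gamma(0,b)$, say the first, has order one. Then $\Lambda/(\beta)=k[[a]]$, and in this ring $b\in(a)$ and $\lambda a^2=\alpha^2+b^3$. Comparing coefficients of $a^2$ shows that $\lambda$ is a square in $k$, a contradiction.

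**Resolution.** Let $\sigma:\widetilde S\to S$ be the blow-up of $P$. Its exceptional divisor is the projectivized tangent cone, which is the integral conic
$$E=\{c^2+\lambda a^2=0\}\subset\mathbb P^2_k,\qquad \mathcal O_E(-E)=\mathcal O_E(1).$$

Regularity along $E$ can be checked after base change to $B$. Where $a\neq0$, the Cartier divisor $E$ is the regular curve $\mathbb A^1_K$, so $\widetilde S$ is regular there. At the remaining point $(0:1:0)$, the maximal ideal is generated by $a/b$ and $c/b$, because
$$b=(c/b)^2+\lambda(a/b)^2.$$
Hence $\widetilde S$ is regular.

Since $H^1(\mathcal O_E(n))=0$ for all $n\ge0$, the theorem on formal functions gives $R^1\sigma_*\mathcal O_{\widetilde S}=0$. Write $\omega_{\widetilde S}=(\sigma^*\omega_S)(mE)$. As $E^2=-2=\deg\omega_E$, adjunction gives $m=0$. So $P$ is a rational double point whose minimal resolution has a single exceptional curve, a conic of self-intersection $-2$. That is, $P$ has type $A_1$. (The ring $B$ is the same as in [S, Theorem 8.2].)

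Finally, $\omega_{\widetilde S}^{-1}=\sigma^*\omega_S^{-1}$ is nef and big, and it is trivial on $E$. Since $S$ is normal and $R^1\sigma_*\mathcal O_{\widetilde S}=0$, we have $H^0(\mathcal O_{\widetilde S})=k$ and $H^1(\mathcal O_{\widetilde S})=H^1(\mathcal O_S)\neq0$. $\blacksquare$

## 5. Complements

This section is not needed for the proofs above.

**Proposition 1.** *In both cases $h^1(\mathcal O_S)=1$. The degree $K_S^2$ is $2$ in case (A) and $1$ in case (B).*

*Proof.* We have $\pi^*\omega_S\cong\mathcal O_X(-1)$ and $\deg\pi=2=[K:k]$. So $K_S^2$ is the degree of $X$ over $K$.

Every $g\in H^0(L)$ is an element of $R_d$ with $Dg=0$. Write $g=g_0+tg_1$, where the forms $g_i$ have coefficients in $k$. Then
$$Dg=Dg_0+g_1Dt+t\,Dg_1.$$
In case (A) this quadratic form has no $z^2$-term, so it vanishes in $R$ only if it vanishes as a polynomial. In both cases, therefore, $Dg_0=g_1Dt$ as polynomials.

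Now $Dg_0$ is a $k$-linear combination of

- $Dy=w^2$ and $Dz=y^2$ in case (A);
- $D(xy)=yz^3+x^3z$, $D(xz)=z^4$ and $D(yz)=x^2z^2$ in case (B).

These forms are linearly independent, and none of their monomials is divisible by $Dt$. So $g_1=0$, and $g$ lies in $kx+kw$ or in $kx^2+ky^2+kz^2$, respectively. In case (B), the formula $\delta=b\partial_t+a\partial_v$ shows that sections of $L$ vanish at $P$, so the coefficient of $x^2$ is zero. Thus $h^0(L)=2$ in both cases, and (1) gives $h^1(\mathcal O_S)=1$. $\blacksquare$

Riemann–Roch gives a second check in case (A). There $L\equiv-K_S$, so
$$2=\chi_k(\mathcal O_X)=\chi(\mathcal O_S)+\chi(L)=2\chi(\mathcal O_S)+K_S^2,$$
and $\chi(\mathcal O_S)=0$. This agrees with the first case of Tanaka's classification of irregular regular del Pezzo surfaces [T, Theorem 1.4].

**Proposition 2.** *In case (A), $S$ has Picard number one and is not geometrically normal.*

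*Proof.* The surface $X\otimes_K\bar k$ is a quadric cone, so it has Picard number one. It maps finitely onto $S\otimes_k\bar k$, so $S$ has Picard number one too.

On the chart $w=1$, eliminate $t=xy+z^2$ and put $r=z+y^3$. The coordinate ring of $X$ becomes $k[x,y,r]/(r^4+y^{12}+x^2y^2+\lambda)$, and $D$ becomes $\partial_y$. With $s=y^2$, the corresponding chart of $S$ is
$$r^4+s^6+x^2s=\lambda.$$
Over $K$ this reads $(r^2+s^3+t)^2=x^2s$, which is singular along the curve $x=r^2+s^3+t=0$. $\blacksquare$

Fanelli and Schröer [FS, Theorem 14.1] assert that a regular del Pezzo surface of Picard number one over a field with $[k:k^p]\le p$ is geometrically normal. Theorem A and Proposition 2, applied to $k=\overline{\mathbb F}_2(\lambda)$, show that this assertion fails for $p=2$. I have not located the step of their argument that misses this surface. The example does not bear on their assertion when $p\neq2$ or when $H^1(\mathcal O_S)=0$.
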